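\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\hh}{\hat h}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{$\square$\bigskip}
\begin{document}

\title{{\bf Ring class fields and the periodic points of a $p$-adic algebraic function (the primes for which Morton's conjecture holds)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton proved that the ring class fields of the imaginary quadratic fields in which $3$ splits are, with finitely many exceptional points, exactly the fields generated by the periodic and pre-periodic points of one algebraic function. He conjectured that such a function exists for every prime $p$. It is shown here that one exists if and only if $p\in\{2,3,5,7,13\}$. The main step is to prove that any algebraic function with these properties lies over a Hecke correspondence on a modular curve of genus $0$.
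\end{abstract}

\section{Introduction.}

In [18] Morton used solutions of the cubic Fermat equation to study the algebraic function defined by
$$(y^2+3y+9)x^3-(y+6)^3=0.$$
Apart from three points, its periodic and pre-periodic points generate ring class fields of imaginary quadratic fields in which $3$ splits, and every such ring class field arises [18, Thms.~2, 4.4, 5.5]. In this paper we determine all the primes for which a theorem of this kind is true.

Let $T$ be an algebraic function over $\Qb_p$, with irreducible equation $g(x,y)=0$. As in [18, \S\S4,5], a number $\xi$ is {\it periodic} if
$$g(\xi,\xi_1)=g(\xi_1,\xi_2)=\cdots=g(\xi_{n-1},\xi)=0$$
for some $n\ge1$ and some $\xi_i\in\Qb_p$. It is {\it pre-periodic} if a chain of such equations leads from $\xi$ to a periodic point. An imaginary quadratic field $K$ is {\it $p$-admissible} if $p$ splits in $K$. Write $\textsf{K}_p$ for the maximal unramified extension of $\Q_p$.

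\stat{Conjecture (Morton [18])}{For each prime $p$ there is an algebraic function $T$, with a branch defined on a subset of $\textsf{K}_p$, such that:

(1) each ring class field of a $p$-admissible field $K$, with conductor prime to $p$, is $K(\xi)$ for a periodic point $\xi\in\textsf{K}_p$;

(2) each ring class field of such a $K$, with conductor divisible by $p$, is $K(\xi)$ for a pre-periodic point $\xi$;

(3) for all but finitely many periodic or pre-periodic $\xi\in\Qb_p$, there is a $p$-admissible $K$ for which $K(\xi)$ is a ring class field of $K$.}

Morton proved this for $p=3$ in [18] and for $p=2$ in [19], [20]. He proved the assertions about periodic points for $p=5$ in [21]. Akkarapakam and Morton [1] have found that certain related class number formulas fail for many primes, but I know of no earlier result excluding the existence of $T$ for any prime.

\stat{Theorem 1}{The conjecture holds for $p$ if and only if $p\in\{2,3,5,7,13\}$. For every other prime, no algebraic function satisfies both (1) and (3).}

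These are the primes for which $X_0(p)$ has genus $0$, and for them the construction in Section 2 uses only classical complex multiplication. The difficulty lies in the converse, because nothing is assumed about the origin of $T$. We fix an isomorphism $\Qb_p\cong\C$ and prove the following.

\stat{Theorem 2}{Suppose $T$ satisfies (1) and (3). Then there are a group $\Gamma\subset\PGL(\Q)^+$ commensurable with $\PSL(\Z)$, an element $\delta\in\PGL(\Q)^+$, and a nonconstant morphism $\pi:\PP\to X_\Gamma$, such that $\pi\times\pi$ maps the curve $g=0$ onto the Hecke correspondence of $\Gamma\delta\Gamma$. The closure of $\Gamma$ in $\PGL(\Q_p)$ is not transitive on $\PP(\Q_p)$.}

The proof works at auxiliary primes $\ell$. Sections 3 and 4 show that $g$ has the same degree in $x$ and in $y$. In Section 5 we find a finite invariant set modulo $\ell$, which plays the part of the supersingular points. The restricted ramification of ring class fields forces $T$ to preserve a Schwarzian equation on the residue discs of this set. Section 6 shows that there is such an equation with rational coefficients, and Section 7 identifies its monodromy group.

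Several ideas are borrowed. Finite invariant sets of correspondences were studied by Hallouin and Perret [11], Krishnamoorthy [13] and Bella\"iche [4]. The analysis of an automorphism of an $\ell$-adic disc follows Lubin [15]. The count of branches in Section 4 is Lyubich's [16], and the height argument in Lemma 3.2 is of the type used by Bombieri and Zannier [5]. The pigeonhole argument in Lemma 6.1 is modeled on Lange and Stuhler [14]. The use of harmonic maps follows Gromov and Schoen [10] and Corlette and Simpson [7]. For abelian backward orbits of rational maps, see [9].

The proof uses (3) for pre-periodic points. It does not decide the variant in [19], in which only periodic points are restricted.

\section{The primes $2,3,5,7,13$.}

Suppose $(p-1)\mid12$. The function
$$x(\tau)=\left(\frac{\eta(\tau)}{\eta(p\tau)}\right)^{24/(p-1)}$$
identifies $X_0(p)$ with $\PP$ over $\Q$, with cusps $0$ and $\infty$. Define $T$ by $T(x(\tau))=x(p\tau)$. A point $x\ne0,\infty$ represents an isogeny $E_0\to E_1$ of degree $p$. The values of $T(x)$ represent the $p$-isogenies $E_1\to E_2$ for which the composite is cyclic. Cusps are joined only to cusps.

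\stat{Proposition 2.1}{This function satisfies (1), (2) and (3).}

\pf A non-cuspidal cycle of length $n$ gives an endomorphism $\varpi$ of $E_0$, of degree $p^n$, all of whose powers have cyclic kernel. The trace of $\varpi$ is prime to $p$, since otherwise $p$ divides $\varpi^2$. Hence $\mathrm{End}(E_0)$ is an order of conductor $f$ prime to $p$ in a $p$-admissible field $K$. Moreover $(\varpi)=\mathfrak p^n$ for a prime $\mathfrak p\mid p$, and $x$ represents $E_0\to E_0/E_0[\mathfrak p]$. Conversely, every such point is periodic, its period being the order of the class of $\mathfrak p$. It is determined by $j(E_0)$ and $\mathfrak p$, so $K(x)=K(j(E_0))$ is the ring class field of conductor $f$.

Two of the $p$-isogenies from $E_0$ preserve the endomorphism ring, and the other $p-1$ multiply the conductor by $p$. From a curve whose conductor is divisible by $p$, one $p$-isogeny divides the conductor by $p$ and the others multiply it by $p$ (see [12]). So the remaining non-cuspidal pre-periodic points represent the unique conductor-lowering isogenies from curves $E$ of conductor $p^kf$, and every $k\ge1$ occurs. For these points $K(x)=K(j(E))$ again. This proves (2) and (3).

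Finally, consider the points of $\textsf{K}_p$ for which $E_0$ has good ordinary reduction and the kernel is connected. Passing to the isogeny of the same kind from $E_1$ is a single-valued branch of $T$ which preserves this set. The set contains the periodic points above for one of the two choices of $\mathfrak p$. This proves (1). \eop

The same proof works on the curve $X_0(p)$ for every $p$. Theorem 1 says that it cannot be replaced by a construction on the line.

\section{The fields generated by pre-periodic points.}

From now on $T$ satisfies (1) and (3). The curve $g=0$ has infinitely many algebraic points, so it is defined over $\Qb$. Let $C$ be its smooth projective model. Let $s,t:C\to\PP$ be the coordinates $x,y$, with degrees $a,b$ and ramification indices $e_s,e_t$.

We regard each $c\in C$ as an {\it edge} $s(c)\to t(c)$ of a graph on $\PP$. An edge is {\it special} if $s$ or $t$ ramifies there. A {\it class} is a connected component of the graph, and $B(\xi)$ is the set of points having a path to $\xi$. A {\it cycle} is a closed directed path. Its {\it multiplier} is the derivative of the map obtained by going around it backward. By (3),
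\begin{equation}
\text{no cycle passes through a transcendental point.}\tag{3.1}
\end{equation}

There are at most two finite classes without special edges. Suppose $A_1,A_2,A_3$ were three. A function $h$ with divisor $|A_2|A_1-|A_1|A_2$ satisfies $s^*h=\kappa\,t^*h$ with $\kappa$ constant, and a cycle in $A_3$ shows that $\kappa$ is a root of unity. Then every class is finite and contains a cycle, contradicting (3.1).

Let $Z$ be a finite set of algebraic points which contains these finite classes, the points $0,1,\infty$, the exceptions in (3), both ends of each special edge, and the coordinates of the singular points of $g=0$. If $a=b$ and the class of $\xi$ avoids $Z$, then $B(\xi)$ is infinite. Indeed, a count of edges shows that a finite $B(\xi)$ would be a whole class.

Let $F$ be a Galois number field over which $C,s,t$ and all edges meeting $Z$ are defined. Let $\mathcal P$ be the set of points joined to a cycle by a directed path, with both the path and the cycle avoiding $Z$. For $\xi\in\mathcal P$ choose a $p$-admissible $K_\xi$ for which $\Omega_\xi=K_\xi(\xi)$ is a ring class field, of conductor $f_\xi$.

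We use these standard facts about a ring class field $\Omega$ of $K$ with conductor $f$ [8]. It is generalized dihedral over $\Q$. For a prime $\ell\ge5$, the ramification index of $\ell$ in $\Omega/\Q$ is at most $2$ if $\ell\nmid f$. If $\ell^j\|f$ with $j\ge1$, it is
\begin{equation}
\ell^{j-1}(\ell-1)/w,\qquad \ell^{j-1}(\ell+1)/w,\qquad 2\ell^j,\tag{3.2}
\end{equation}
according as $\ell$ is split, inert or ramified in $K$. Here $w\le3$, and $w=1$ unless $K=\Q(i)$ or $\Q(\sqrt{-3})$. If $\ell$ does not split in $K$, the residue fields of $\Omega$ at $\ell$ lie in $\F_{\ell^2}$. If $\ell$ is inert and $\ell\nmid f$, then $\Omega$ embeds in the unramified quadratic extension $\Q_{\ell^2}$ of $\Q_\ell$.

\stat{Lemma 3.1}{There is an integer $d_0\ge\max(3,a,b,[F:\Q])$ with the following property. Let $x,y\in\mathcal P$ be adjacent. Then $K_x=K_y$, unless $\Omega_x$ and $\Omega_y$ have degree at most $d_0$, in which case $K_x,K_y$ belong to a fixed finite set. If $K_x=K_y$, then $f_x/f_y$ involves only primes $\le d_0$.}

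\pf The compositum $\Omega_x\Omega_y$ has bounded degree over each factor. The last assertion therefore follows from (3.2).

Suppose $K_x\ne K_y$, and let $\sigma$ be trivial on $K_y$ but not on $K_x$. Conjugation by $\sigma$ inverts $\Gal(\Omega_x/K_x)$ and centralizes $\Gal(\Omega_yK_x/K_xK_y)$. So the order of $\Gal(\Omega_x/K_x)$ is at most a constant times the order of its $2$-torsion subgroup. By genus theory and Siegel's theorem, this happens for only finitely many discriminants. \eop

The same proof shows that $K_\xi$ is unique when $[\Omega_\xi:\Q]>d_0$. Call an algebraic point {\it high} if its degree over $F$ has a prime factor greater than $d_0$. The class of a high point consists of high points, so it avoids $Z$. If $\xi\in\mathcal P$ is high, then $K_x=K_\xi$ throughout $B(\xi)$. By (1), every $p$-admissible $K$ is $K_\alpha$ for some high periodic $\alpha$. To see this, take a split prime conductor which is $\equiv1$ modulo a prime greater than $d_0$.

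A prime $\ell$ is called {\it large} if it avoids a finite set, which may depend on algebraic points chosen beforehand. In particular $\ell>d_0$, $\ell$ is unramified in $F$, the data $C,s,t$ have good reduction, and the special edges modulo $\ell$ are the reductions of the special edges. We fix $\Qb\subset\Qb_\ell$, normalize the valuation by $v(\ell)=1$, and denote reduction by a bar.

Let $Y_m$ be the curve whose function field is generated over $\Qb(y)$ by all paths of length $m$ ending at the generic point $y$. It is a Galois cover of $\PP$, with group $G_m$, say. Labeled trees of such paths form a curve $\mathcal W_m$ over $F$, whose geometric components are birational to $Y_m$.

\stat{Lemma 3.2}{Some $Y_m$ has genus at least $2$.}

\pf Suppose not. Take a high periodic $\alpha$ and a large $\ell$ inert in $K_\alpha$. Then $B(\alpha)\subset\Q_{\ell^2}$, so the fibre of $\mathcal W_m$ over $\alpha$ is rational over $E=F\Q_{\ell^2}$. Thus $Y_m$ has a model over $E$, with a rational point, on which $G_m$ acts by $E$-automorphisms. Finite subgroups of $\PGL(E)$ have bounded order. If the genus is eventually $1$, the $Y_m$ are isogenous, so they have integral $j$-invariants at $\ell$ and bounded $E$-rational torsion. In either case $|G_m|$ is bounded, and the tower stabilizes at a curve $Y$ with group $G$.

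For a generic edge $x\to y$, the paths ending at $x$ generate a subfield of $\Qb(Y)$ isomorphic to $\Qb(Y)$. So there is a morphism $\Phi:Y\to Y$ with $x=y\circ\Phi$. The edges ending at $y(\eta)$ start at the points $y(\Phi(\gamma\eta))$, $\gamma\in G$.

If $\deg\Phi=1$, each periodic point lies under a fixed point of a word in $\Phi$ and $G$. This word is not the identity, by (3.1). All periodic points then have bounded degree, contrary to (1).

Let $\deg\Phi>1$. If $Y$ has genus $1$, take a fixed point of $\Phi$ as origin and pass to $Y/\pm1$. In either case we obtain a rational map of degree greater than $1$ over a number field $F'$. Let $\eta$ be a periodic point of $\Phi$, and let $z_1,\dots,z_N$ be the $F'$-conjugates of the corresponding periodic point of the rational map. For all but finitely many $\eta$, the point $\xi=y(\eta)$ lies in $\mathcal P$. Let $D$ be the discriminant of the order belonging to $\Omega_\xi$. Then $|D|\to\infty$ by Northcott's theorem, and $N\gg|D|^{0.49}$ by Siegel's.

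Pollack [22, Thm.~1.1] proved that, given $\epsilon>0$, there is a $\kappa>0$ such that every nontrivial character of sufficiently large modulus $n$ has more than $n^\kappa$ prime nonresidues below $n^{1/(4\sqrt e)+\epsilon}$. So there is a large prime $\ell\le|D|^{0.16}$ with $(D/\ell)=-1$. All conjugates of $\xi$ lie in $\Q_{\ell^2}$. Hence at each place over $\ell$ the $z_i$ have bounded ramification and occupy $O(\ell^2)$ residue classes.

Let $g_v$ be the dynamical Green's functions of the rational map, and put $\Sigma_v=\sum_{i\ne j}g_v(z_i,z_j)$. The $z_i$ have canonical height $0$, so the weighted sum of the $\Sigma_v$ over all places is $0$. We have $\Sigma_v\ge0$ at places of good reduction, and $\Sigma_v\ge-O(N\log N)$ at the finitely many others, by Baker [2]. Over $\ell$, the number of congruent pairs is at least a constant times $N^2/\ell^2$, less $N$. Therefore $N\ll\ell^2\log N$, which is false for large $|D|$. \eop

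\stat{Lemma 3.3}{Let $\xi\in\mathcal P$ be high, and let $\ell>d_0$ split in $K_\xi$. Then any finite extension $E$ of $\Q_\ell$ contains only finitely many points of $B(\xi)$.}

\pf By Lemma 3.1, $B(\xi)$ lies in the union $\Omega_\infty$ of the ring class fields of conductors $f_\xi(d_0!)^j$. The group $\Gal(\Omega_\infty/K_\xi)$ has an open subgroup isomorphic to $\prod_{\ell'\le d_0}\Z_{\ell'}$. Let $\varpi$ generate a power of a prime of $K_\xi$ over $\ell$. Since $\varpi/\bar\varpi$ is not a root of unity, the decomposition group meets every factor $\Z_{\ell'}$ nontrivially, so it is open. Hence $\Omega_\infty$ meets each finite extension of $\Q_\ell$ in a number field.

Take $m$ as in Lemma 3.2. The trees of depth $m$ attached to the points of $B(\xi)\cap E$ are all defined over one finite extension of $E$, and so over one number field. Apply Faltings' theorem to $\mathcal W_m$. \eop

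\section{Periodic points in $\ell$-adic discs.}

Let $\ell$ be large. Consider a cycle modulo $\ell$ which avoids $\bar Z$, and a finite unramified extension $E$ of $\Q_\ell$ over which it is defined. Going around it backward gives an automorphism $\varphi\in\mathcal O_E[[u]]$ of a residue disc. Assume that $\bar\varphi$ has infinite order. Let $r$ be the order of $\bar\varphi'(0)$, and put
$$\psi_k=\varphi^{r\ell^k},\qquad n_k=\mathrm{ord}_u(\bar\psi_k-u)\ge2,\qquad Q_k=\frac{\psi_k-u}{\psi_{k-1}-u}\quad(k\ge1),$$
where exponents denote iteration.

\stat{Lemma 4.1}{The series $Q_k$ is a unit times an Eisenstein polynomial of degree $e_k>n_{k-1}$, and $r\ell^k\mid e_k$. Its zeros $\xi$ are high periodic points with $v(u(\xi))=1/e_k$. If $\ell$ does not split in $K_\xi$, then $r\mid\ell+1$.}

\pf Write $\psi=\psi_{k-1}$. Each $\psi^{j+1}-\psi^j$ is divisible by $\psi-u$, so $Q_k\in\mathcal O_E[[u]]$. If $\psi(0)=0$, then $Q_k(0)=1+\mu+\dots+\mu^{\ell-1}$ with $\mu=\psi'(0)\equiv1$, and this has valuation $1$. If $\psi(0)=\kappa\ne0$, then
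$$\psi(\kappa u)/\kappa\equiv1+u+\ell(c_1u+c_2u^2)\pmod{\ell^2}$$
for some $c_1,c_2\in\mathcal O_E$. Since $\ell\ge5$, the $\ell$-th iterate of this series at $0$ is $\equiv\ell$ modulo $\ell^2$, and that iterate equals $Q_k(0)$. This proves the Eisenstein property, with $e_k=n_k-n_{k-1}$.

On $\bar\F_\ell[[u]]$ the operator $\bar\psi^*-1$ raises orders by at least $n_{k-1}-1$, and its $\ell$-th power is $\bar\psi_k^*-1$. Hence $e_k\ge(\ell-1)(n_{k-1}-1)>n_{k-1}$.

The zeros of $\psi-u$ have valuation at least $1/n_{k-1}$, so none is a zero of $Q_k$. At a zero of $Q_k$ the quotient $\varphi(u)/u$ reduces to $\bar\varphi'(0)$. So these zeros have exact period $r\ell^k$ under $\varphi$, which permutes them, and $r\ell^k\mid e_k$. Finally, $e_k$ divides the ramification index of $\ell$ in $\Omega_\xi$. So $\xi$ is high, and the last assertion follows from (3.2). \eop

\stat{Proposition 4.2}{We have $a=b$.}

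\pf Suppose first that $b>a$, and let $\alpha$ be high and periodic. A count of edges shows that $B(\alpha)$ is infinite. Its reduction $S$ modulo a large prime inert in $K_\alpha$ is finite, and $|S|$ tends to infinity with the prime. But $t^{-1}S\subset s^{-1}S$ gives $b|S|-O(1)\le a|S|$, a contradiction. Assume for the rest of the proof that $a>b$.

\smallskip
{\it Step 1: a height.} The operation $\bar L\mapsto a^{-1}t_*s^*\bar L$ contracts distances between metrics on $\mathcal O(1)$ by the factor $b/a$. Iterating it on the standard metric gives a nef adelic line bundle $\bar L$ over $F$, whose metric is standard at large primes. Its height $\hh\ge0$ differs from the Weil height by a bounded function, and
\begin{equation}
a\,\hh(y)=\sum_{t(c)=y}e_t(c)\,\hh(s(c)).\tag{4.1}
\end{equation}
We claim that $\hh\ge\epsilon$ outside a finite set, for some $\epsilon>0$.

Otherwise, by (4.1), the nef bundle $s^*\bar L+t^*\bar L$ has essential minimum $0$. Its self-intersection is then $0$, by Zhang's inequality [24]. So the three products of $s^*\bar L$ and $t^*\bar L$ vanish, and the degree zero bundle $b\,s^*\bar L-a\,t^*\bar L$ has self-intersection $0$. By the equality case of the arithmetic Hodge index theorem [23], its height is constant, and the constant must be $0$. Thus $b\,\hh(s(c))=a\,\hh(t(c))$, and all periodic points have height $0$.

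Now fix a large $\ell$. By (1), applied to Hilbert class fields, infinitely many periodic points have all their conjugates in $\Q_{\ell^2}$. But Galois orbits of distinct points of height $0$ equidistribute to the Gauss point at $\ell$ [3, Ch.~10]. This contradiction proves the claim.

By the comparison of heights on $C$, there is an $H$ such that $\hh(x)>\hh(y)$ whenever $x\to y$ and $\hh(y)\ge H$. Fix $j_0$ with $(a/b)^{j_0}\epsilon\ge H$.

\smallskip
{\it Step 2: paths avoiding $Z$.} Let $\mathcal Y\supset Z$ be the set of $y$ for which, for some $m$, every path of length $m$ ending at $y$ meets $Z$. Apply (4.1) repeatedly, stopping at $Z$. This gives $\hh(y)\le(b/a)^j\max_Z\hh$ for $y\in\mathcal Y$, unless $y$ is within $j$ steps of $Z$. By Step 1, $\mathcal Y$ is finite.

Each point outside $\mathcal Y$ has a predecessor outside $\mathcal Y$. The same is true modulo large $\ell$, since only the finitely many successors of $\mathcal Y$ need to be checked. Let $Z'$ be the finite set of points reached from $\mathcal Y$ in at most $j_0$ steps.

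\smallskip
{\it Step 3: a cycle avoiding $Z'$ whose multiplier $\lambda$ has $|\lambda|\ne1$ in $\C$.} Choose $j$ with $|Z'|\sum_{i>j}(b/a)^i<0.1$. Let $Z_j$ be the set of points having a path of length $\le j$ to $Z'$. Take a rational $x_0\notin Z_j$, and two simply connected domains $\Delta_1,\Delta_2$ containing $x_0$ whose union is $\PP(\C)\setminus Z_j$.

At most $|Z'|b^i$ paths of length $i$ end in $Z'$. So on each $\Delta_\nu$ there are at least $0.9a^n$ holomorphic branches of $T^n$ which avoid $Z'$ at every step. Their images have total normalized area at most $b^n$, counted with multiplicity. Hence at least $0.6a^n$ paths from $x_0$ extend on both domains to such branches with area at most $10(b/a)^n$.

The endpoints of all $a^n$ paths from $x_0$ form a Galois-stable multiset of bounded height, since $a>b$. Only $O(b^n)$ of them lie in $Z_j$. By Liouville's inequality, the proportion of the others within distance $\rho$ of $Z_j$ is $O(1/|\log\rho|)$. We can therefore choose branches of small area, with $n\to\infty$, whose values at $x_0$ converge to a point $z$ of some $\Delta_\nu$. By Montel's theorem they converge to $z$ locally uniformly on $\Delta_\nu$. One of them has an attracting fixed point $\alpha$, which gives the cycle.

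\smallskip
{\it Step 4.} By Lemma 3.1, only finitely many fields $K_x$ occur on the paths to $\alpha$ which avoid $Z$. Take a Galois field containing these fields and $\lambda$. Choose a large $\ell$ whose Frobenius element in it is complex conjugation. Then $\ell$ is inert in all the $K_x$, and $\lambda^{\ell+1}\equiv|\lambda|^2\not\equiv1$.

On each component of the curve of paths of length $n$ modulo $\ell$, the first and last coordinates have degrees in the ratio $(a/b)^n$. So $\bar\varphi$ has infinite order. Let $\xi$ be a zero of $Q_k$, with $k$ so large that $\hh(\xi)\ge\epsilon$. By Lemma 4.1, $\ell$ splits in $K_\xi$.

By (4.1), there is a backward path of length $j_0$ from $\xi$ to a point of height at least $H$. Its reduction avoids $\bar{\mathcal Y}$, because $\bar\xi=\bar\alpha$ and $\alpha\notin Z'$. By Step 2 we can continue it backward forever, avoiding $\bar{\mathcal Y}$. The reduced path also lifts to a backward path from $\alpha$, so it stays in $\PP(\F_{\ell^2})$. It has no special edges, so by Hensel's lemma the path from $\xi$ stays in one finite extension of $\Q_\ell$. Its points have strictly increasing heights from the $j_0$-th step on. This contradicts Lemma 3.3. \eop

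\section{A finite invariant set modulo $\ell$.}

Call a large prime $\ell$ {\it good} if (3.1) also holds in characteristic $\ell$.

\stat{Lemma 5.1}{Every element $\sigma$ of the Galois group of a Galois number field $L$ is a Frobenius element for infinitely many good primes.}

\pf Take a prime $k>\max(d_0,[L:\Q])$, and a high periodic point $\beta$ with $K_\beta\not\subset L$ and $k\mid[\Omega_\beta:K_\beta]$. There are infinitely many large $\ell$ whose Frobenius element is $\sigma$ on $L$, is trivial on $K_\beta$, and has order divisible by $k$ on $\Omega_\beta$. For these, every point in the class of $\bar\beta$ has degree divisible by $k$, so this class avoids $\bar Z$. Since $B(\beta)$ is infinite, Hensel's lemma and Lemma 3.3 show that its reduction is infinite.

Suppose such an $\ell$ is not good. The paths of a given length which avoid $Z$ form a smooth relative curve over the $\ell$-adic integers. For some length, its reduction has a component on which the first and last coordinates agree. Near this component their difference is $\ell^Nh$, with $N\ge1$ and $\bar h\ne0$.

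Choose $x\in B(\beta)$ whose reduction lies under a point of this component where $\bar h$ is finite and nonzero. The return map on the disc of $x$ is $u+\ell^N\cdot(\text{unit})$. Its $j$-th iterate moves each point by an amount of valuation $N+v(j)$. The iterates of $x$ are therefore distinct points of $B(\beta)$ in one local field, contradicting Lemma 3.3. \eop

An {\it invariant divisor} is a nonzero effective $\Q$-divisor $D$ on $\PP$ with $s^*D=t^*D$. Modulo a good prime:
\begin{itemize}
\item the return map of every cycle avoiding $\bar Z$ has infinite order;
\item no nonconstant function $h$ satisfies $s^*h=t^*h$;
\item any two invariant divisors are proportional.
\end{itemize}
The first two are immediate from the definition. For the third, two other divisors would give a nonconstant $h$ with $s^*h=\kappa\,t^*h$, and $\kappa\in\bar\F_\ell^\times$ is a root of unity.

\stat{Lemma 5.2}{Let $\ell$ be good. Suppose the set $S$ of points modulo $\ell$ which have a path to a given cycle avoiding $\bar Z$ is finite. Then $S$ is a strongly connected class. There are positive integers $m(x)$ and $m(c)$, prime to $\ell$, with
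$$m(s(c))=e_s(c)\,m(c),\qquad m(t(c))=e_t(c)\,m(c)$$
on all edges $c$ of $S$. In particular $\sum_{x\in S}x/m(x)$ is an invariant divisor.}

\pf Use coordinates $u_x$ on the residue discs, defined over an unramified field. A backward step along $c$ multiplies the valuation of the coordinate by $e_s(c)/e_t(c)$, as long as the valuations are less than $1$.

Let $S'$ be a minimal nonempty subset of $S$ closed under taking predecessors. It is strongly connected. Suppose a cycle in $S'$ has $\prod e_s/e_t<1$. Start from a zero of $Q_k$, with $k$ large, go backward to this cycle, and go around it repeatedly. We obtain points of $\mathcal P$ whose valuations have unbounded powers of a prime $\le d_0$ in their denominators. This contradicts (3.2).

So every cycle in $S'$ has $\prod e_s/e_t\ge1$. Let $m(x)$ be the least value of $\prod e_s/e_t$ over backward paths from a base point of $S'$ to $x$. Then
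$$e_t(c)/m(t(c))\le e_s(c)/m(s(c))$$
whenever $t(c)\in S'$. Sum over these edges. The left side gives $b\sum_{S'}1/m$, and the right side gives at most $a\sum_{S'}1/m$. Since $a=b$, all the inequalities are equalities and no edge leaves $S'$. Hence $S'=S$, and it remains only to clear denominators. \eop

For the rest of this section, $\alpha$ is a periodic point whose class avoids $Z$, and $\lambda$ is the multiplier of a cycle through it. Let $\ell$ be good, large with respect to this cycle, and inert in the finitely many fields $K_x$, $x\in B(\alpha)$. Lemma 5.2 applies to the reduction $S\subset\PP(\F_{\ell^2})$ of $B(\alpha)$. Since $B(\alpha)$ is infinite, $|S|\to\infty$ with $\ell$. It follows that
\begin{equation}
\text{there is no invariant divisor in characteristic }0.\tag{5.1}
\end{equation}

We now lift the edges of $S$ to automorphisms of one annulus. Choose the $u_x$ to be fractional linear functions over $\Qb$, with $u=x-\alpha$ at $\bar\alpha$. Let $N=\max m(x)$, and let $E$ be a sufficiently large finite unramified extension of $\Q_\ell$. Put $u_x=w^{m(x)}$ on the disc of each point $x$, and $u_c=w^{m(c)}$ on the disc of each edge $c$. After extracting roots, $s$ and $t$ become substitutions $w\mapsto w\cdot(\text{unit})$ of the complete local ring
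$$\mathcal R=\mathcal O_E[[w,\ell/w^N]].$$
Such substitutions form a profinite group of automorphisms of $\mathcal R$. They act on the annulus $\mathcal A=\{0<v(w)<1/N\}$ and preserve $v(w)$. We allow all choices of the roots.

Let $M$ be the semigroup of lifts of backward cycles at $\bar\alpha$, and let $\mathcal G_0$ be the group it generates. Since $S$ is strongly connected, $\mathcal G_0$ contains the lifts of all loops at $\bar\alpha$, with edges traversed in either direction. By compactness the closure $\mathcal G$ of $M$ is a group, so it contains $\mathcal G_0$. A fixed point in $\mathcal A$ of an element of $M$ lies over a point of $\mathcal P$.

A {\it projective connection} is given in each coordinate by a function $q$, with the transformation law
$$q(u)=\tilde q(w)\,(dw/du)^2+\tfrac12\{w;u\},$$
where $\{w;u\}$ is the Schwarzian derivative. It is {\it invariant} if $s^*q=t^*q$.

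Delete the special edges from the graph in characteristic $0$, and let $Z^*$ be the union of $Z$ and the finite components which meet $Z$. This is a finite set, independent of $\ell$, and it contains no high point. By the choice of $Z$, it contains every finite set which is closed under non-special edges.

\stat{Proposition 5.3}{There is an invariant meromorphic projective connection $q$ on the residue discs of $S$, with all its poles in $Z^*$. It reduces to an invariant family of Laurent series $\bar q_x$, $x\in S$, over a finite field, and $\bar q_x$ is regular for $x\notin\overline{Z^*}$.}

\pf Let $\mathfrak g$ be the set of analytic vector fields $W\partial_w$ on $\mathcal A$ for which there are $\gamma_n\in\mathcal G$ with
$$\ell^{-n}(\gamma_n-w)\to W$$
uniformly on closed subannuli. Taking products, powers and commutators shows that $\mathfrak g$ is a Lie algebra over $\Q_\ell$. It is normalized by $\mathcal G$.

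On closed subdiscs of the disc of $\alpha$ we have $\psi_k\to u$, and hence $Q_k/\ell\to1$. So
$$V=\lim_k\frac{\psi_k-u}{\ell^k}=(\psi_0-u)\prod_{k\ge1}\frac{Q_k}{\ell}$$
is an analytic vector field on the whole disc. It has a simple zero at each zero of each $Q_k$. Its lift to $\mathcal A$, also denoted by $V$, belongs to $\mathfrak g$. Choose $w_0\in\mathcal A$, in a finite extension $E'$ of $E$, with $V(w_0)\ne0$.

\smallskip
{\it The algebra $\mathfrak g$ has finite dimension.} Otherwise it has nonzero elements vanishing to arbitrarily high order at $w_0$. Bracketing with $V$ lowers the order by exactly one. So some $W\in\mathfrak g$ has a zero at $w_0$ of prime order $\mu>\max(\ell,N,[E':\Q_\ell])$.

For large $j$, the field $W+\ell^jV$ has $\mu$ zeros with $v(w-w_0)=(j+\kappa)/\mu$, where $\kappa$ is independent of $j$. Choose $j$ so that $\mu$ divides the denominator of this number. Approximate $W+\ell^jV$ by $\ell^{-n}(\gamma-w)$ with $\gamma\in M$, closely enough to preserve the Newton polygon at $w_0$. A fixed point of $\gamma$ then gives a point of $\mathcal P$ whose ramification index at $\ell$ is divisible by $\mu$. This contradicts (3.2).

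\smallskip
{\it Some $\gamma\in\mathcal G_0$ makes $\gamma^*V$ not proportional to $V$.} Otherwise $\mathcal G_0$ permutes the finitely many zeros of $V$ of each valuation. The zeros of $Q_k$, for large $k$, would then have finite classes. This is impossible, since they are high.

\smallskip
We now use Lie's classification of finite-dimensional transitive algebras of formal vector fields in one variable. In some formal coordinate $z$ at $w_0$, the $\Qb_\ell$-span of $\mathfrak g$ has basis $\partial_z,z\partial_z$, or $\partial_z,z\partial_z,z^2\partial_z$. So there is a unique formal projective connection $q$ with
$$W'''+4qW'+2q'W=0\qquad\text{for all }W\in\mathfrak g.$$
Integrating this equation for $W=V$ gives
\begin{equation}
q=\frac{V'^2-2VV''-c_0}{4V^2},\qquad c_0\in E'.\tag{5.2}
\end{equation}
Thus $q$ is meromorphic on $\mathcal A$, and by uniqueness it is invariant under $\mathcal G$. Formula (5.2) holds in every coordinate, so $q$ comes from a meromorphic connection on the disc of $\alpha$.

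Transport $q$ along lifted paths to the annulus of each $x\in S$. By invariance the result is independent of the path, descends to the coordinate $u_x$, and satisfies $s^*q=t^*q$. If $q$ extends meromorphically to the disc at one end of an edge, its pull-back extends to the disc of the edge. Taking a trace then extends $q$ to the disc at the other end. So $q$ is meromorphic on all the discs of $S$.

The set of poles is closed under non-special edges. A pole in one of the annuli would have a finite class avoiding $Z$, because $v(w)$ is constant on its class. So there are no poles in the annuli. The set of poles is therefore finite, and lies in $Z^*$.

For the Gauss norms on the disc of $\alpha$, (5.2) gives
$$|q|_\rho\le\max\big(\rho^{-2},\ |c_0|\,|V|_\rho^{-2}\big).$$
Since $V$ has infinitely many zeros, $|V|_\rho\to\infty$ as $\rho\to1$. Hence $\limsup_{\rho\to1}|q|_\rho\le1$, and the same holds on the other discs by invariance. So on each disc $q$ is a series in $\mathcal O_{E'}[[u_x]]$ divided by a distinguished polynomial whose zeros are its poles. It can therefore be reduced as asserted. \eop

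\stat{Proposition 5.4}{If $K_x$ is constant on $B(\alpha)$, then $\lambda$ is an element of norm $1$ in $K_\alpha$. Otherwise $\lambda$ lies in a number field independent of $\alpha$. If $\alpha$ is high, then $\lambda$ is not a root of unity.}

\pf Let $\xi$ be a zero of $Q_k$, with $k$ large. All the lifted edges are defined over $E$, so the infinite set $B(\xi)$ lies in one local field. By Lemma 3.3, $\ell$ does not split in $K_\xi$. By Lemma 4.1, $\lambda^{\ell+1}\equiv1$.

Varying $\ell$ as in Lemma 5.1, we get $\lambda^\sigma=\lambda^{-1}$ for every automorphism $\sigma$ which is nontrivial on all the $K_x$. So $\lambda$ lies in their compositum. With Lemma 3.1, this proves the first two assertions.

If $\alpha$ is high, then $q$ is regular at $\alpha$ and at $\xi$. By (5.2),
$$(\log\lambda^r)^2=V'(\alpha)^2=c_0=V'(\xi)^2\ne0.\qquad\square$$

\section{A rational invariant connection.}

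\stat{Lemma 6.1}{The series $\bar q_x$, $x\in S$, are the expansions of one invariant rational projective connection modulo $\ell$.}

\pf Work over a finite field $k$, and choose the coordinate $x$ so that $\infty\notin S$. Multiply the $\bar q_x$ by a polynomial to clear their poles. We obtain a family $q$ of power series which satisfies, on the edges of $S$, an equation of functions
\begin{equation}
s^*q=A_1\,t^*q+A_0,\qquad A_0,A_1\in k(C),\quad A_1\ne0.\tag{6.1}
\end{equation}
Let $P\in k[x]$, of degree $\nu$, have as its divisor of zeros an invariant divisor $D$ with support $S$.

The pairs $(U,W)\in k[x]^2$ with $U\equiv qW\pmod{P^n}$ form a lattice of determinant $P^n$. Let the rows $(U_i,W_i)$ of a matrix $M_n$ be a reduced basis. Their degrees satisfy $d_1\le d_2$ and $d_1+d_2=n\nu$. Put
$$\Theta_n=s^*M_n\begin{pmatrix}0&1\\-A_1&-A_0\end{pmatrix}(t^*M_n)^{\mathsf T}\in\mathrm{GL}_2(k(C)).$$
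By (6.1) and the invariance of $D$, the $(i,j)$ entry of $\Theta_n$ has divisor at least
\begin{equation}
n\,s^*D-d_i\,s^*\infty-d_j\,t^*\infty-R,\tag{6.2}
\end{equation}
for a fixed effective divisor $R$. The divisor (6.2) has degree $b(n\nu-d_i-d_j)-\deg R$. Fix $c_1>\nu+\deg R$.

Suppose $d_1>n\nu/2-c_1$ for infinitely many $n$. For these $n$, (6.2) shows that the ratios of the nonzero entries of $\Theta_n$ have bounded degree. Since $k$ is finite, $\Theta_n$ takes finitely many values up to a factor in $k(C)^\times$.

At a fixed $x_0\in S$, with local parameter $u$, write
$$M_n=J_n\begin{pmatrix}q&1\\P^n&0\end{pmatrix},\qquad J_n\in\mathrm{GL}_2(k[[u]]).$$
Choose $n<n'$ with $\Theta_n$ and $\Theta_{n'}$ proportional and $J_n\equiv J_{n'}\pmod u$. Put $H=M_{n'}M_n^{-1}$. Then $s^*H$ is conjugate to a multiple of the inverse transpose of $t^*H$. So $h=(\mathrm{tr}\,H)^2/\det H$ satisfies $s^*h=t^*h$. But
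$$H=J_{n'}\,\mathrm{diag}(1,P^{n'-n})\,J_n^{-1}$$
has trace $\equiv1\pmod u$, so $h$ has a pole at $x_0$. This is impossible for a good prime.

Hence $d_1\le n\nu/2-c_1$ for all large $n$. Then $W_1\ne0$, and by (6.2) the $(1,1)$ entry of $\Theta_n$ vanishes. This says that $U_1/W_1$ satisfies (6.1). The determinant of the first basis vectors for $n$ and $n+1$ is divisible by $P^n$ and has degree less than $n\nu$, so it is zero. Thus $U_1/W_1$ is a fixed rational function.

If this function differed from $q$ at every point of $S$, then $W_1$ would be divisible by $P^{n-O(1)}$, and its degree is too small for that. So the two agree at one point of $S$. By (6.1) they agree at all of them. \eop

\stat{Proposition 6.2}{There is an invariant rational projective connection over $\Qb$. Its poles have order at most $2$ and lie in $Z^*$.}

\pf Fix a high periodic $\alpha$, and let $\ell$ run through good primes inert in $K_\alpha$, $\Q(i)$ and $\Q(\sqrt{-3})$. We show that the connections $\bar q$ of Lemma 6.1 have bounded degree. The invariance equation will then have a solution of bounded degree in infinitely many characteristics, and hence one over $\Qb$.

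Under a tame map of index $e$, a pole of order $\mu>2$ pulls back to a pole of order $e(\mu-2)+2$. Poles of order at most $2$ remain so. The sum of the terms $(\mu-2)x$ over the poles of order greater than $2$ is therefore zero or an invariant divisor. In characteristic $0$ it is zero by (5.1). Modulo $\ell$ it is zero because $\bar q$ is regular at all but $|Z^*|$ points of $S$. In characteristic $0$ the poles lie in $Z^*$, since they form a finite set closed under non-special edges.

It remains to bound the set $Y$ of poles of $\bar q$ outside $S\cup\bar Z$.

\smallskip
{\it There is no cycle in $Y$.} Suppose there is one, and let $\xi$ be a zero of its series $Q_1$. If $\ell$ did not split in $K_\xi$, then $B(\xi)$ would have finite reduction. By Lemma 5.2 and the uniqueness of invariant divisors, the cycle would lie in $S$. So $\ell$ splits in $K_\xi$.

Then $\Q_\ell(\xi)$ is abelian over $\Q_\ell$. By (3.2) its ramification index is $(\ell-1)\ell^j$, with $j\ge1$. Over the maximal unramified extension of $\Q_\ell$ it therefore generates the field of $\ell^{j+1}$-th roots of unity. An automorphism of order $\ell$ of this field moves a uniformizer by an amount whose valuation is $\ell^j$ times that of the uniformizer.

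Now $u(\xi)$ is a uniformizer, and $u(\xi)\mapsto\psi_0(u(\xi))$ is such an automorphism. All $n_0$ zeros of $\psi_0-u$ have larger valuation than $u(\xi)$, so $n_0=\ell^j$. Thus $\bar\psi_0=u+\kappa u^n+\cdots$, with $\kappa\ne0$ and $\ell\mid n$. It follows that $\bar\psi_0'=1+O(u^n)$ and $\{\bar\psi_0;u\}=O(u^{n-1})$.

Write $\bar q=\kappa'u^{-\mu}+\cdots$, with $\mu=1$ or $2$ and $\kappa'\ne0$. Then
$$\bar\psi_0^*\bar q-\bar q=-\mu\kappa\kappa'u^{n-1-\mu}+\cdots\ne0,$$
which contradicts invariance.

\smallskip
{\it The size of $Y$ is bounded.} Each point of $Y$ has $b$ incoming and $b$ outgoing edges, and all its neighbors lie in $Y\cup\bar Z$. Order $Y$ so that edges go upward. An initial segment is entered only by edges from $\bar Z$, so by at most $b|Z|$ edges, and equally many edges leave it. Hence every interval of $Y$ has at most $c_2=4b|Z|$ boundary edges. Each connected component of an interval has at least one boundary edge.

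For a fixed radius, the balls of that radius in the graph modulo $\ell$ are isomorphic to the ball about a transcendental point in characteristic $0$, except for a number of centers bounded independently of $\ell$. Suppose $|Y|$ were unbounded. Taking components of long intervals of non-exceptional centers, we would find in the class of a transcendental point arbitrarily large finite sets $I$ with at most $c_2$ boundary edges.

Fix one of our primes, and place this transcendental point in the annulus of $\bar\alpha$. The elements of $\mathcal G_0$ are algebraic functions, so they act freely on transcendental points. Let $\gamma_1$ be the lift of $\psi_0$ for which $\ell^{-k}(\gamma_1^{\ell^k}-w)\to V$. Let $\gamma_2=\gamma^{-1}\gamma_1\gamma$, where $\gamma^*V$ is not proportional to $V$. Then $\gamma_1$ and $\gamma_2$ generate infinite cyclic groups with trivial intersection.

Let $I_0$ be the set of points of $\mathcal A$ lying over points of $I$ in the disc of $\alpha$. Lifted edges are bijections, and $I$ has boundedly many boundary edges. So $|I|=O(|I_0|+1)$, and each $\gamma_i$ moves only $O(1)$ points of $I_0$ out of $I_0$. Hence $I_0$ meets only $O(1)$ orbits of each $\langle\gamma_i\rangle$. An orbit of $\langle\gamma_1\rangle$ meets an orbit of $\langle\gamma_2\rangle$ in at most one point. So $|I_0|$ and $|I|$ are bounded, a contradiction. \eop

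\section{Proofs of Theorems 1 and 2.}

Let $q$ be as in Proposition 6.2, and put $U=\PP(\C)\setminus Z^*$. Let $z:\tilde U\to\PP(\C)$ be a ratio of independent solutions of $y''+qy=0$, with monodromy group $\Gamma\subset\PGL(\C)$. By invariance there is a $\delta\in\PGL(\C)$ with
$$z\circ t=\delta\circ z\circ s$$
for suitable lifts to the universal cover of $C^\circ=s^{-1}U\cap t^{-1}U$. The element $\delta$ commensurates $\Gamma$.

Let $\Lambda$ be the group, and $\Lambda^+$ the semigroup, generated by $\Gamma\delta\Gamma$. A path in $U$ acts on the coordinate $z$ by an element of $\Lambda^+$. So the multiplier of a cycle in $U$ is an eigenvalue ratio of an element of $\Lambda^+$.

The multiplier at a high periodic point is not a root of unity. Comparing leading coefficients gives:
\begin{equation}
\begin{gathered}
\text{an invariant meromorphic quadratic differential on $U$}\\
\text{which is regular at some high periodic point is zero.}
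\end{gathered}\tag{7.1}
\end{equation}

\stat{Lemma 7.1}{The local monodromies are parabolic or of finite order, and $\Gamma$ is Zariski dense.}

\pf The singularities are regular. The exponent differences satisfy $e_s\theta(s(c))=\pm e_t\theta(t(c))$. If some $\theta(x)$ were irrational, the class of $x$ would be finite, and $\sum|\theta(x')/\theta(x)|\,x'$ over this class would contradict (5.1).

If $\Gamma$ is finite, then $z$ is algebraic and may be taken over $\Qb$. Then $\Lambda$ is defined over a number field. For a high periodic $\alpha$, the point $z(\alpha)$ is fixed by a nontrivial element of $\Lambda$. So these $\alpha$ have bounded degree, which is false.

If $\Gamma$ is infinite but not dense, the identity component of its Zariski closure is solvable and is normalized by $\Lambda$. So a subgroup of index at most $2$ in $\Lambda$ fixes a point of $\PP$. The squares of all multipliers then lie in one finitely generated field. But by Proposition 5.4 they generate every $p$-admissible $K$. \eop

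\stat{Lemma 7.2}{After conjugation, $\Lambda\subset\PSL(\mathbb R)$, the group $\Gamma$ is an arithmetic lattice, and $z$ induces a nonconstant morphism $\pi:\PP\to X_\Gamma$.}

\pf Embed the finitely generated field of definition of $\Lambda$ in $\C$ or in a non-archimedean local field of characteristic $0$. Then $\Lambda$ acts on hyperbolic $3$-space or on a Bruhat--Tits tree. Suppose $\Gamma$ is unbounded in this embedding.

We use the following existence theorem: a Zariski dense representation of $\pi_1(U)$ with quasi-unipotent local monodromies admits an equivariant harmonic map of finite energy from $\tilde U$ to this space (see [6], [10, \S7], [7]). Let $\mathbf u$ be such a map. It is nonconstant, and its Hopf differential is holomorphic.

The maps $\mathbf u\circ t$ and $\delta\circ\mathbf u\circ s$ are harmonic, of finite energy, and equivariant for the same representation of $\pi_1(C^\circ)$. Their distance is a subharmonic function with finite Dirichlet integral on a punctured compact surface, so it is constant. For a tree, this implies that their Hopf differentials agree. For hyperbolic space it implies that the maps agree, since their images do not lie in a geodesic. In both cases the Hopf differential of $\mathbf u$ is invariant. By (7.1) it vanishes, so $\mathbf u$ is conformal.

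A conformal harmonic map to a tree is constant. So $\Gamma$ is bounded in every non-archimedean embedding. The numbers $(\mathrm{tr}\,\gamma)^2/\det\gamma$, $\gamma\in\Gamma$, are therefore algebraic integers, and they generate a number field $L$.

In the archimedean case, $\mathbf u$ is a branched minimal immersion. The $(2,0)$-part of its second fundamental form is a holomorphic quadratic differential, by the Codazzi equation. It is bounded near the branch points, so it extends across them. It is invariant, so it vanishes by (7.1). Thus $\mathbf u$ is a holomorphic map to a suitably oriented totally geodesic plane $\mathbb H$, and $\Lambda$ preserves this plane and its orientation.

Near a puncture, after a finite covering, either $\mathbf u$ or an exponential of $\mathbf u$ is a single-valued bounded holomorphic function. So $\mathbf u$ has only finitely many critical points in $U$. Its Schwarzian gives an invariant projective connection, which equals $q$ by (7.1). Hence $\mathbf u$ is $z$ up to a M\"obius transformation, and the embedding is the identity on $L$.

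Some archimedean embedding is unbounded, since otherwise $\Gamma$ would have only finitely many traces. So $z$ takes values in $\mathbb H$, the group $\Lambda$ is real, and $\Gamma$ is bounded at every other archimedean place of $L$. Together with integrality, this makes $\Gamma$ discrete. By the behavior at the punctures, $U\to\Gamma\backslash\mathbb H$ extends to a map from $\PP$ to the quotient with cusps adjoined. This quotient $X_\Gamma$ is therefore compact, and $\Gamma$ is a lattice. It is arithmetic by Takeuchi's criterion [17, Ch.~8]. \eop

Let $\mathfrak B$ be the quaternion algebra of $\Gamma$ over $L$. Since $\Lambda$ commensurates $\Gamma$, we have $\Lambda\subset\mathfrak B^\times/L^\times$ [17, Ch.~8].

Because $C$ is connected, the edges leaving a point $x$ realize all the cosets in $\Gamma\backslash\Gamma\delta\Gamma$. So if $x$ lies over $z_0\in\mathbb H$ and $\gamma\in\Lambda^+$, there is a path from $x$ to a point over $\gamma z_0$. The fibres of $\pi$ are finite, so (3.1) gives $1\notin\Lambda^+$. In particular, every element of $\Lambda^+$ has infinite order.

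Let $\gamma\in\Lambda^+$ be elliptic, with fixed point $z_0$. Suppose that the CM field $L(\gamma)$ is not in a certain finite list, so that $\Lambda z_0$ avoids the elliptic points of $\Gamma$ and the points over $\pi(Z^*)$. Iterating the paths just described gives a periodic point $\alpha$ over $z_0$ whose class avoids $Z$. Its multiplier is a nonzero power of the eigenvalue ratio of $\gamma$, so it generates $L(\gamma)$ over $L$. By Proposition 5.4, after enlarging the list,
\begin{equation}
L(\gamma)=LK\quad\text{for a $p$-admissible field }K.\tag{7.2}
\end{equation}

\stat{Lemma 7.3}{Let $\mathcal S$ be a finite set of finite places of $L$, and let $G_{\mathcal S}=\prod_{v\in\mathcal S}\mathfrak B_v^\times/L_v^\times$. Suppose some $h\in\Lambda^+$ generates a bounded subgroup of $G_{\mathcal S}$. Then every open subset of $G_{\mathcal S}$ which meets $\Gamma$ contains an elliptic element of $\Lambda^+$.}

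\pf It suffices to show that $\Lambda^+\cap\mathcal K$ is dense in $G=\PSL(\mathbb R)$ for every compact open subgroup $\mathcal K$ of $G_{\mathcal S}$. Replacing $h$ by a power, assume $h\in\mathcal K$. Let $\Xi$ be the closure in $G$ of the semigroup generated by $h$ and the lattice $\Gamma'=\Gamma\cap\mathcal K$.

For an open neighborhood $O$ of $1$ in $G$, we have $h\Xi O\subset\Xi O$. These two open sets have the same finite measure modulo $\Gamma'\cap h\Gamma'h^{-1}$, so the first is dense in the second. Shrinking $O$ gives $1\in h\Xi$. Thus $\Xi$ is a closed subgroup containing a lattice, and $\Lambda^+\cap\Xi\cap\mathcal K$ is dense in it.

If $\Xi$ were discrete, a power of $h$ would lie in $\Gamma'$, and we would have $1\in\Lambda^+$. So $\Xi=G$. \eop

\noindent{\it Proof of Theorem 2.} Choose a large prime $\ell$ which splits completely in $L$ and is unramified in the fields of the finite list. We may assume that $\mathfrak B$ is split, and $\Lambda$ bounded, at the places over $\ell$. By strong approximation, the closure of $\Gamma$ in any $G_{\mathcal S}$ is open. It therefore contains open sets of regular elements generating any prescribed quadratic algebras at the places of $\mathcal S$ where $\mathfrak B$ is split.

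Suppose $L\ne\Q$. By Lemma 7.3 there is an elliptic $\gamma\in\Lambda^+$ such that $L(\gamma)/L$ is ramified at one place over $\ell$ and split at another. This contradicts (7.2). Hence $L=\Q$.

By Proposition 5.4, every $p$-admissible field is generated by an eigenvalue ratio of an element of $\Lambda^+$, so it embeds in $\mathfrak B$. Each prime splits in some $p$-admissible field. Therefore $\mathfrak B=M_2(\Q)$, and $\Gamma$ is commensurable with $\PSL(\Z)$ after conjugation.

The closure $\Gamma_p$ of $\Gamma$ in $\PGL(\Q_p)$ fixes a point $o$ of the tree, which is a vertex or the midpoint of an edge. Suppose $\Gamma_p$ is transitive on $\PP(\Q_p)$. Then $\Gamma$ is transitive on each sphere about $o$. The points $\delta o$ and $\delta^{-1}o$ are equidistant from $o$, so $\gamma_0\delta o=\delta^{-1}o$ for some $\gamma_0\in\Gamma$. The element $h=\delta\gamma_0\delta\in\Lambda^+$ fixes $o$.

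Apply Lemma 7.3 with $\mathcal S=\{p,\ell\}$. It gives an elliptic $\gamma\in\Lambda^+$ such that $p$ is inert and $\ell$ is ramified in $\Q(\gamma)$. This again contradicts (7.2). \eop

\noindent{\it Proof of Theorem 1.} Proposition 2.1 settles $p\in\{2,3,5,7,13\}$. For any other $p$ there is a newform of weight $2$ on $\Gamma_0(p)$. Let $\Pi=\bigotimes\Pi_v$ be its automorphic representation. Suppose $T$ satisfies (1) and (3), and let $\Gamma$ be as in Theorem 2. We show that $\Pi_\ell$ has a nonzero $\Gamma$-fixed vector for every prime $\ell$.

For $\ell\ne p$, the representation $\Pi_\ell$ is unramified and infinite-dimensional. The group $\Gamma$ fixes a vertex or an edge of the tree, and it fixes the standard vertex for almost all $\ell$. Take the spherical vector of the vertex in the first case. In the second, take the sum of the spherical vectors of the two ends, normalized so that $\Gamma$ permutes them. These two vectors are independent, since their stabilizers together generate a group containing $\PSL(\Q_\ell)$.

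At $p$ we have $\Pi_p=\mathrm{St}\otimes\chi$. Here $\mathrm{St}$ is the space of locally constant functions on $\PP(\Q_p)$ modulo constants, and $\chi$ is either trivial or $(-1)^{v(\det)}$. If $\chi$ is trivial on $\Gamma_p$, take the characteristic function of an orbit of $\Gamma_p$. It is locally constant, and it is nonconstant by Theorem 2. Otherwise $\Gamma_p$ stabilizes an edge, and its elements with $\chi=-1$ are those which reverse it. Take the function equal to $1$ and $-1$ on the two corresponding halves of $\PP(\Q_p)$.

The product of these vectors with the holomorphic vector at infinity restricts, on the identity component, to a cusp form of weight $2$ on $\Gamma$. This form is nonzero. Otherwise there would be a linear relation among the quadratic twists of $\Pi$, and these are distinct because a newform of prime level has no complex multiplication. Hence $X_\Gamma$ has positive genus. This contradicts the existence of $\pi:\PP\to X_\Gamma$. \eop

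\section{References}
{\parindent0pt\parskip4pt

[1] S. J. Akkarapakam and P. Morton, Algebraic functions and class number formulas, arXiv:2511.00583.

[2] M. Baker, A lower bound for average values of dynamical Green's functions, Math. Res. Lett. 13 (2006), 245--257.

[3] M. Baker and R. Rumely, {\it Potential Theory and Dynamics on the Berkovich Projective Line}, Amer. Math. Soc., 2010.

[4] J. Bella\"iche, On self-correspondences on curves, arXiv:2004.09689.

[5] E. Bombieri and U. Zannier, A note on heights in certain infinite extensions of $\Q$, Rend. Lincei Mat. Appl. 12 (2001), 5--14.

[6] K. Corlette, Archimedean superrigidity and hyperbolic geometry, Ann. of Math. 135 (1992), 165--182.

[7] K. Corlette and C. Simpson, On the classification of rank-two representations of quasiprojective fundamental groups, Compositio Math. 144 (2008), 1271--1331.

[8] D. A. Cox, {\it Primes of the Form $x^2+ny^2$}, Wiley, 1989.

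[9] A. Ferraguti, A. Ostafe and U. Zannier, Cyclotomic and abelian points in backward orbits of rational functions, Adv. Math. 438 (2024).

[10] M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, Publ. Math. IH\'ES 76 (1992), 165--246.

[11] E. Hallouin and M. Perret, Recursive towers of curves over finite fields using graph theory, arXiv:1212.3465.

[12] D. Kohel, {\it Endomorphism Rings of Elliptic Curves over Finite Fields}, thesis, Berkeley, 1996.

[13] R. Krishnamoorthy, Correspondences without a core, arXiv:1704.00335.

[14] H. Lange and U. Stuhler, Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe, Math. Z. 156 (1977), 73--83.

[15] J. Lubin, Nonarchimedean dynamical systems, Compositio Math. 94 (1994), 321--346.

[16] M. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

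[17] C. Maclachlan and A. W. Reid, {\it The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.

[18] P. Morton, Solutions of the cubic Fermat equation in ring class fields of imaginary quadratic fields (as periodic points of a 3-adic algebraic function), arXiv:1410.6798.

[19] P. Morton, Solutions of diophantine equations as periodic points of $p$-adic algebraic functions, I, New York J. Math. 22 (2016), 715--740.

[20] P. Morton, Periodic points of algebraic functions and Deuring's class number formula, arXiv:1712.03875.

[21] P. Morton, Solutions of diophantine equations as periodic points of $p$-adic algebraic functions, III, New York J. Math. 27 (2021), 787--817.

[22] P. Pollack, Bounds for the first several prime character nonresidues, arXiv:1508.05035.

[23] X. Yuan and S.-W. Zhang, The arithmetic Hodge index theorem for adelic line bundles I: number fields, arXiv:1304.3538.

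[24] S.-W. Zhang, Small points and adelic metrics, J. Algebraic Geom. 4 (1995), 281--300.
}

\end{document}
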